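# Perturbation Theory to All Orders in the Galilean Spin One-Half Chern-Simons Field Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Galilean Chern-Simons theory of spin-1/2 fields is studied in sectors containing any number $n$ of particles of arbitrary masses. When all spins are parallel the $n$-particle Green function is shown to be ultraviolet finite in every order of the flux parameter $\alpha$. At negative energy and separated points its expansion converges for $|\alpha|<1/[34(n-1)]$, whatever the masses, and sums to the resolvent of a self-adjoint Hamiltonian. For general spins, two-body contact counterterms are proved to remove all divergences in all sectors. The leading divergence of the unrenormalized theory is found at each order, and the cutoff is also removed at fixed small $\alpha$.

## I. Introduction

The Aharonov-Bohm (AB) effect [1] is a standard example of a soluble problem whose perturbative treatment is troublesome. For a spinless particle and a flux parameter $\alpha$ the s-wave phase shift is

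$$\delta_0=-\frac{\pi}{2}|\alpha| ,$$

which has no power series at $\alpha=0$. The Born expansion accordingly contains logarithmic divergences [2].

The same difficulty arises in the Galilean Chern-Simons theory [3], which is the field theory of the effect. Bergman and Lozano [4] found that a suitably adjusted contact interaction cures it at one loop for scalar particles. Hagen [5] showed that for spin-1/2 fields the Zeeman term can play this role. His calculation concerned two particles at order $\alpha^2$, and gave a vanishing amplitude for parallel spins and a divergent one for antiparallel spins.

The two-particle sector is by now well understood. The scalar theory was taken to three loops by Freedman, Lozano and Rius [6] and to all orders by Kim and Lee [7]. The quantum mechanical spin-1/2 expansion is treated in ref. 8. The all-order arguments depend on a reduction to partial waves, which is not available for three or more particles.

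For such systems the main tool has been the extraction from the wave function of a product of pair factors [9]. This was extended to flux tubes of finite size by Comtet, Mashkevich and Ouvry [10], and to arbitrary magnetic moment by Mashkevich [11]. Low-order calculations give finite answers [11,12], and finiteness in general has long been expected. Kim and Lee, for example, state their belief that contact terms involving more than two particles are never needed [7]. Recent rigorous work uses similar pair factors to study the limit of many particles with $\alpha\sim1/n$ [13]. None of these papers controls the general term of the expansion for $n\ge3$ or decides whether the series converges.

Both questions are answered here. The transformation employed is that of refs. 9–11, and the new ingredient is a set of cutoff-independent bounds on the transformed interaction. Section II describes the model and the transformation. Section III proves finiteness and convergence for parallel spins. Section IV proves renormalizability for general spins and extends the divergence of ref. 5 to every order and every sector. Section V treats fixed coupling and the energy levels in a trap, and section VI contains some closing remarks.

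## II. The $n$-Particle Sectors

The model is that of ref. 5, with any number of species and with $\alpha=g^2/2\pi$. The gauge field and the lower spinor components are dependent variables, and the number of particles of each species is conserved. Each sector is therefore governed by a Pauli Hamiltonian. Let the particles have positions $\mathbf x_a$, masses $M_a$ and spin projections $s_a/2=\pm1/2$, with $a=1,\dots,n$ and $n\geq 2$. Write

$$\mathbf x_{ab}=\mathbf x_a-\mathbf x_b,\qquad r_{ab}=|\mathbf x_{ab}|,\qquad \mathbf e_{ab}=\frac{\mathbf x_{ab}}{r_{ab}^2},\qquad \mu_{ab}=\frac{M_aM_b}{M_a+M_b},$$

and $(x_1,x_2)^\perp=(-x_2,x_1)$.

To regulate the theory, choose a smooth radial function $\rho\ge0$ of unit integral supported in the unit disc. Spread each flux with the profile $\rho_\epsilon(\mathbf x)=\epsilon^{-2}\rho(\mathbf x/\epsilon)$, where $0<\epsilon<1$. This multiplies the gauge propagator by $\hat\rho(\epsilon\mathbf k)$ and preserves Galilean invariance. If $m(r)$ is the integral of $\rho_\epsilon$ over the disc of radius $r$, the Hamiltonian is

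$$H_\epsilon=\sum_a\frac1{2M_a}\Big[-i\nabla_a+\alpha\sum_{b\ne a}m(r_{ab})\,\mathbf e_{ab}^\perp\Big]^2+\sum_{a<b}\frac{\pi\lambda_{ab}}{\mu_{ab}}\,\rho_\epsilon(\mathbf x_{ab}).\tag{1}$$

The Zeeman interaction fixes

$$\lambda_{ab}=\alpha\kappa_{ab},\qquad \kappa_{ab}=\mu_{ab}\Big(\frac{s_a}{M_a}+\frac{s_b}{M_b}\Big).\tag{2}$$

Thus $\kappa_{ab}=\pm1$ for a parallel pair and $|\kappa_{ab}|<1$ for an antiparallel pair. For $n=2$ this is the regulated form of Eq. (12) of ref. 5. Equation (2) is assumed except where counterterms are introduced in section IV. For real $\alpha$ it makes $H_\epsilon$ a sum of Pauli operators, so that $H_\epsilon\ge0$.

The quantity to be studied is the Green function

$$G_\epsilon=\langle\phi,(H_\epsilon-E)^{-1}\chi\rangle,\qquad E\notin[0,\infty),\tag{3}$$

where $\phi$ and $\chi$ belong to the Schwartz space $\mathcal S$. Its Born coefficient of order $\alpha^j$, that is $g^{2j}$, is denoted by $G_\epsilon^{(j)}$. No permutation symmetry is imposed on $\phi$ and $\chi$, so the results apply in particular to states which obey the Pauli principle. The free Hamiltonian is $T=\sum_a p_a^2/2M_a$, and $R_0=(T-E)^{-1}$.

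Following ref. 11, introduce for each pair the regular radial solution $f_{ab}$ of

$$\nabla^2f=\Big[\frac{\alpha^2m^2}{r^2}+2\pi\lambda\rho_\epsilon\Big]f,\qquad f(1)=1.\tag{4}$$

Since $2\pi\rho_\epsilon=m'/r$, the function $w=rf'/f$ obeys

$$rw'=\alpha^2m^2-w^2+\lambda rm',\qquad w(0)=0,\tag{5}$$

and at fixed couplings it depends only on $r/\epsilon$. Set $F=\prod_{a<b}f_{ab}(r_{ab})$ and

$$\mathbf B_{ab}=w_{ab}\,\mathbf e_{ab}+i\alpha m\,\mathbf e_{ab}^\perp .\tag{6}$$

Conjugation by $F$ turns the square bracket in (1) into $-i(\nabla_a+\sum_b\mathbf B_{ab})$. By (5),

$$\nabla_a\cdot\mathbf B_{ab}+\mathbf B_{ab}\cdot\mathbf B_{ab}=\frac{rw'+w^2-\alpha^2m^2}{r^2}=2\pi\lambda_{ab}\rho_\epsilon .$$

This combination occurs with total coefficient $-1/2\mu_{ab}$ and cancels the contact term. Hence $F^{-1}H_\epsilon F=T-V_\epsilon$, where

$$V_\epsilon=\sum_{a<b}\mathbf B_{ab}\cdot\Big(\frac{\nabla_a}{M_a}-\frac{\nabla_b}{M_b}\Big)+\sum_a\frac1{M_a}\sum_{\substack{b<c\\ b,c\ne a}}\mathbf B_{ab}\cdot\mathbf B_{ac}.\tag{7}$$

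For real $\alpha$ the transformation is nonsingular. To see this, put $v_\pm=|\alpha|m\pm w$, so that

$$rv_\pm'=(|\alpha|\pm\lambda)\,rm'\pm v_+v_- .\tag{8}$$

Each of these is a linear equation for one of the $v_\pm$, with zero initial value and a nonnegative source. Therefore $v_\pm\ge0$, the function $f$ has no zero, and

$$|w|\le|\alpha|,\qquad F^{\pm1}\le\prod_{a<b}\max(r_{ab},r_{ab}^{-1})^{|\alpha|}.\tag{9}$$

Hölder's inequality, applied to one coordinate at a time, shows that the right side of (9) is locally in $L^q$ when $q|\alpha|(n-1)<2$. Its product with a Schwartz function is then in $L^q$.

The coefficients of $H_\epsilon$ and all their derivatives are bounded. Repeated commutation with positions and momenta therefore shows that its resolvent preserves $\mathcal S$, as does multiplication by $F^{\pm1}$. For real $\alpha$ the function $u_\epsilon=F^{-1}(H_\epsilon-E)^{-1}\chi$ thus lies in $\mathcal S$, and

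$$(T-E-V_\epsilon)u_\epsilon=F^{-1}\chi,\qquad G_\epsilon=\langle F^*\phi,u_\epsilon\rangle .\tag{10}$$

The estimates below rest on the fractional Hardy inequality, whose sharp form is due to Herbst [14]. On $L^2(\mathbb R^2)$ it reads

$$\big\|\,|\mathbf x|^{-t}|\mathbf p|^{-t}\big\|=h_t\equiv2^{-t}\,\frac{\Gamma(\frac{1-t}2)}{\Gamma(\frac{1+t}2)},\qquad 0\le t<1.\tag{11}$$

By translation invariance it holds with $|\mathbf x|$ replaced by $r_{ab}$ and $\mathbf p$ by either $\mathbf p_a$ or $\mathbf p_b$.

## III. The Parallel Spin Case

Complex conjugation of (1) reverses $\alpha$ and all the spins, so it suffices to take $s_a=1$. Then $\lambda_{ab}=\alpha$, and (5) is solved by $w=\alpha m$. With $z=x_1+ix_2$ one has

$$\mathbf B_{ab}=\alpha\,\beta_\epsilon(\mathbf x_{ab})\,(1,i),\qquad \beta_\epsilon=\frac mz=\frac1z*\rho_\epsilon .$$

The vector $(1,i)$ is null, so the three-body terms vanish, as noted in refs. 9 and 10. There remains $V_\epsilon=\alpha W_\epsilon$ with

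$$W_\epsilon=\sum_{a<b}\beta_\epsilon(\mathbf x_{ab})D_{ab},\qquad D_{ab}=(1,i)\cdot\Big(\frac{\nabla_a}{M_a}-\frac{\nabla_b}{M_b}\Big).\tag{12}$$

The factor $1/z$ corresponds to the excluded value $t=1$ in (11). This obstacle is overcome by giving every particle an extra quarter of a derivative. Product weights of this kind are familiar from Yserentant's work on electronic wave functions [15]. Define

$$\omega=\prod_{c=1}^n|\mathbf p_c|^{1/4},\qquad K_\epsilon=T^{-1/2}\,\omega\,W_\epsilon\,\omega^{-1}\,T^{-1/2}.\tag{13}$$

Number the particles in order of increasing mass, and for $a<b$ consider

$$L_{ab}=|\mathbf p_a|^{-1}\,\omega\,\beta_\epsilon(\mathbf x_{ab})\,\omega^{-1}.$$

This operator takes the momenta $\mathbf q_a=\mathbf p_a-\mathbf k$ and $\mathbf q_b=\mathbf p_b+\mathbf k$ to $\mathbf p_a$ and $\mathbf p_b$. The weights of the other particles cancel. Since $|\hat\beta_\epsilon(\mathbf k)|=2\pi|\hat\rho(\epsilon\mathbf k)|/|\mathbf k|\le2\pi/|\mathbf k|$, its kernel with respect to $d^2k$ is bounded in modulus by

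$$\frac1{2\pi|\mathbf k|}\;\frac{|\mathbf p_b|^{1/4}}{|\mathbf p_a|^{3/4}\,|\mathbf q_a|^{1/4}\,|\mathbf q_b|^{1/4}} .$$

Now use

$$|\mathbf p_b|^{1/4}\le|\mathbf q_b|^{1/4}+|\mathbf k|^{1/4},\qquad 2|\mathbf q_a|^{-1/4}|\mathbf q_b|^{-1/4}\le|\mathbf q_a|^{-1/2}+|\mathbf q_b|^{-1/2}.$$

The Fourier transforms of $r^{-1}$ and $r^{-5/4}$ are $2\pi|\mathbf k|^{-1}$ and $2\pi h_{1/4}|\mathbf k|^{-3/4}$. The kernel of $L_{ab}$ is therefore dominated by the positive kernel of

$$|\mathbf p_a|^{-3/4}\,r_{ab}^{-1}\,|\mathbf p_a|^{-1/4}+\frac1{2h_{1/4}}\,|\mathbf p_a|^{-3/4}\,r_{ab}^{-5/4}\big(|\mathbf p_a|^{-1/2}+|\mathbf p_b|^{-1/2}\big).\tag{14}$$

Each term is a product of two operators of the form (11) or its adjoint. With $h_{1/4}<1.39$, $h_{1/2}/h_{1/4}<1.51$ and $h_{3/4}<4.12$ one obtains

$$\|L_{ab}\|\le h_{3/4}\Big(h_{1/4}+\frac{h_{1/2}}{h_{1/4}}\Big)<12 .\tag{15}$$

Let $T_{ab}$ be the kinetic energy of the two particles. Because $M_a\le2\mu_{ab}$, one has $|\mathbf p_a|^2\le4\mu_{ab}T_{ab}$. The Schwarz inequality gives $|D_{ab}|^2\le2T_{ab}/\mu_{ab}$. The masses thus drop out of the estimate

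$$|\langle v,K_\epsilon y\rangle|\le24\sqrt2\,\sum_{a<b}\big\|(T_{ab}/T)^{1/2}v\big\|\,\big\|(T_{ab}/T)^{1/2}y\big\| .$$

Since $\sum_{a<b}T_{ab}=(n-1)T$, a further use of the Schwarz inequality yields

$$\|K_\epsilon\|\le34\,(n-1).\tag{16}$$

The majorant (14) does not depend on $\epsilon$, and $\hat\rho(\epsilon\mathbf k)\to1$. By dominated convergence, $K_\epsilon$ tends strongly to an operator $K_0$ which does not depend on $\rho$.

Suppose that ${\rm Re}\,E\le0$, so that $\|TR_0\|\le1$, and set $\alpha_n=1/[34(n-1)]$. In terms of $y_\epsilon=\omega T^{1/2}u_\epsilon$, Eq. (10) becomes

$$(1-\alpha TR_0K_\epsilon)\,y_\epsilon=\omega T^{1/2}R_0F^{-1}\chi .$$

For real $|\alpha|<\alpha_n$ it follows that

$$G_\epsilon=\Big\langle\omega^{-1}T^{-1/2}F^*\phi,\ \sum_{l\ge0}(\alpha TR_0K_\epsilon)^l\,\omega T^{1/2}R_0F^{-1}\chi\Big\rangle .\tag{17}$$

The vector on the left is square integrable because

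$$\omega T^{1/2}\ge C\prod_c|\mathbf p_c|^{t},\qquad t=\frac14+\frac1n<1 .\tag{18}$$

Let $\mathcal D$ be the dense set of smooth functions of compact support which vanish near every coincidence $\mathbf x_a=\mathbf x_b$, and take $\phi,\chi\in\mathcal D$. For small $\epsilon$ one has $F=\prod r_{ab}^\alpha$ on their supports, which is entire in $\alpha$ and independent of $\epsilon$. The right side of (17) is then analytic in the complex disc $|\alpha|<\alpha_n$. On each smaller disc it is bounded uniformly in $\epsilon$ and converges as $\epsilon\to0$. Its Taylor coefficients are the $G_\epsilon^{(j)}$. By Cauchy's formula these converge as well, and they obey a geometric bound which is uniform in $\epsilon$.

It remains to show that the limit describes a unitary theory. Take $\alpha$ real, $E=-1$, and $\psi_\epsilon=Fu_\epsilon=(H_\epsilon+1)^{-1}\chi$. The vectors $y_\epsilon$ converge in $L^2$. Apply the planar Sobolev inequality $\|u\|_{L^{2/(1-t)}}\le C\||\mathbf p|^tu\|$ in each coordinate and use (18). Since $t>1/4$, this shows that $u_\epsilon$ converges locally in $L^{8/3}$. By (9), $F$ converges locally in $L^8$. Hence $\psi_\epsilon$ converges locally in $L^2$.

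No norm escapes to infinity. If $\zeta$ is a smooth real function which vanishes on the support of $\chi$ and equals one far away, then ${\rm Re}\langle\zeta^2\psi_\epsilon,(H_\epsilon+1)\psi_\epsilon\rangle=0$. Together with $H_\epsilon\ge0$ this gives

$$\|\zeta\psi_\epsilon\|^2\le\sum_a\frac{\sup|\nabla_a\zeta|^2}{2M_a}\,\|\chi\|^2 ,$$

and the gradient of $\zeta$ can be made arbitrarily small.

Thus $(H_\epsilon+1)^{-1}$ converges strongly to an operator $R$ with $0\le R\le1$. For $\chi\in\mathcal D$ the function $(H_\epsilon+1)\chi$ is eventually independent of $\epsilon$, so the range of $R$ contains $\mathcal D$. It follows that $R$ is injective, and $R=(H+1)^{-1}$ for a self-adjoint $H\ge0$. Strong convergence of the resolvent at one point implies the same at every $E\notin[0,\infty)$, and also strong convergence of the time evolution [16]. The following has therefore been proved.

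**Result 1.** *Let all spins be parallel, with $n$ and the masses arbitrary. Let $\phi,\chi\in\mathcal D$, ${\rm Re}\,E\le0$ and $E\ne0$. Then every $G^{(j)}_\epsilon$ has a finite limit $G^{(j)}$ which is independent of $\rho$. The series $\sum_j\alpha^jG^{(j)}$ converges for*

$$|\alpha|<\frac1{34(n-1)} .$$

*For real $\alpha$ in this range its sum is $\langle\phi,(H-E)^{-1}\chi\rangle$, where $H$ is the self-adjoint strong resolvent limit of $H_\epsilon$.*

For ${\rm Re}\,E>0$ one has $\|TR_0\|=1/|\sin\arg E|$, and the result holds with the radius multiplied by $|\sin\arg E|$.

## IV. The General Spin Case

When antiparallel pairs are present the three-body terms in (7) survive, and the expansion of $\mathbf B_{ab}$ contains powers of $\ln r$. One then needs an estimate which tolerates singularities slightly stronger than $1/r$. From here on constants may depend on $n$, the masses and $E$.

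Let $\|u\|_t=\|(1+T)^{t/2}u\|$ be the norm of the Sobolev space $\mathcal H^t$, and let $\bar r=\min(r,1)$. Applying (11) in the variables $\mathbf x_b$ and $\mathbf x_c$ at fixed $\mathbf x_a$ gives

$$\|\bar r_{ab}^{\,-t}\,\bar r_{ac}^{\,-t'}u\|\le C\|u\|_{t+t'},\qquad0\le t,t'<1 .$$

Suppose that $0\le\delta<t<1$. If $|\mathbf B_{ab}|\le\bar r_{ab}^{\,-1-\delta}$, then

$$|\langle v,\mathbf B_{ab}\cdot\nabla u\rangle|\le\|\bar r_{ab}^{\,-(1-t+\delta)}v\|\,\|\bar r_{ab}^{\,-t}\nabla u\|\le C\|v\|_{1-t+\delta}\|u\|_{1+t}.\tag{19}$$

If $|\mathbf B_{ab}|\le\bar r_{ab}^{\,-1-\delta_1}$ and $|\mathbf B_{ac}|\le\bar r_{ac}^{\,-1-\delta_2}$, with $\delta_i\ge0$ and $\delta_1+\delta_2=\delta$, then

$$\begin{aligned}|\langle v,\mathbf B_{ab}\cdot\mathbf B_{ac}\,u\rangle|&\le\big\|\bar r_{ab}^{\,-\frac{1-t}2-\delta_1}\,\bar r_{ac}^{\,-\frac{1-t}2-\delta_2}v\big\|\;\big\|(\bar r_{ab}\bar r_{ac})^{-\frac{1+t}2}u\big\|\\&\le C\|v\|_{1-t+\delta}\|u\|_{1+t}.\end{aligned}\tag{20}$$

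Since $R_0$ gains two derivatives, either type of vertex followed by $R_0$ is bounded from $\mathcal H^{1+t}$ to $\mathcal H^{1+t-\delta}$. A logarithm thus costs an arbitrarily small fraction of a derivative.

Now allow counterterms by regarding the $\lambda_{ab}$ as free. For each pair define a renormalized coupling $\nu=w(1)$, the unit of length serving as the renormalization scale. For $r\ge\epsilon$ the solution of (4) is

$$f=\cosh(\alpha\ln r)+\frac\nu\alpha\sinh(\alpha\ln r).\tag{21}$$

The quantity $\Theta(\alpha,\lambda)=w(\epsilon)$ does not depend on $\epsilon$. By (5) it equals $\lambda$ plus terms of at least second degree in the couplings. Matching at $r=\epsilon$ gives

$$\nu=\frac{\Theta+\alpha\tanh\alpha\Lambda}{1+\Theta\,\alpha^{-1}\tanh\alpha\Lambda},\qquad\Lambda=\ln\frac1\epsilon .\tag{22}$$

This is the familiar running of the two-body coupling [4,7,11]. Its linear term is $\lambda$, so it can be inverted to give $\lambda$ as a power series in $\alpha$ and $\nu$ whose coefficients are polynomials in $\Lambda$. Substitute this series for each $\lambda_{ab}$, and expand all quantities in $\alpha$ and the $\nu_{ab}$.

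At fixed $\epsilon$ every coefficient of $H_\epsilon$, $F^{\pm1}$ and $V_\epsilon$ maps $\mathcal S$ into itself, and $T-E$ is invertible on $\mathcal S$. The inverse of a formal power series is unique. Therefore, order by order,

$$G_\epsilon=\Big\langle F^*\phi,\ \sum_{l\ge0}(R_0V_\epsilon)^lR_0\,F^{-1}\chi\Big\rangle .\tag{23}$$

Since $V_\epsilon$ has no constant term, a coefficient of total degree $j$ is a finite sum of products with at most $j$ vertices.

Consider any coefficient of $w$. For $r\ge\epsilon$ it is, by (21), a polynomial in $\ln r$ which depends on neither $\epsilon$ nor $\rho$. For $r<\epsilon$ it is a polynomial in $\Lambda$ whose coefficients are bounded functions of $r/\epsilon$, and in that region $\Lambda\le|\ln r|$. It is thus bounded everywhere by a constant times a power of $1+|\ln r|$, uniformly in $\epsilon$. The same is true of the coefficients of $f^{\pm1}=\exp(\pm\int_1^rw\,dr/r)$.

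Define the quantities at $\epsilon=0$ by using $m=1$ and Eq. (21) for all $r>0$. They differ from the regulated ones only for $r<\epsilon$, where $1\le(\epsilon/r)^\eta$. Hence for any $\delta>0$ and $0<\eta<1$ each coefficient of $\mathbf B$ satisfies

$$|\mathbf B_\epsilon|\le C\,\bar r^{\,-1-\delta/2},\qquad|\mathbf B_\epsilon-\mathbf B_0|\le C\epsilon^\eta\,\bar r^{\,-1-\delta/2-\eta}.\tag{24}$$

In the same way the coefficients of $F^*\phi$ and $F^{-1}\chi$ converge in $L^2$ with error $O(\epsilon^\eta)$. This is because $r_{ab}^{-\eta}$ times logarithms times a Schwartz function is square integrable.

Given $j$ and $\eta$, choose $\delta$ so that $(j+1)\delta+\eta<1$. Write the difference between a product in (23) and its $\epsilon=0$ counterpart as a telescoping sum. The rightmost $R_0$ maps $L^2$ into $\mathcal H^{1+t}$ with $t=1-\delta$. By (19), (20) and (24), each subsequent vertex lowers $t$ by $\delta$. A vertex which carries the difference lowers it by a further $\eta$ and supplies a factor $\epsilon^\eta$. The index $t$ remains positive throughout, which is just the condition for (19) and (20) to apply. Every term of the telescoping sum is therefore $O(\epsilon^\eta)$.

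**Result 2.** *Let $n$, the masses and the spins be arbitrary, let $\phi,\chi\in\mathcal S$, and let the bare contact couplings be determined by (22). Then each coefficient of $G_\epsilon$, as a series in $\alpha$ and the $\nu_{ab}$, has a finite limit which is independent of $\rho$. The error is $O(\epsilon^\eta)$ for every $\eta<1$. No counterterm involving three or more particles is needed at any order.*

On symmetric wave functions (1) is also the Hamiltonian of the scalar theory. Result 2 therefore confirms, to all orders, the expectation expressed in ref. 7.

The divergences of the theory without counterterms now follow. Put $\lambda=\alpha\kappa$ in (22), so that $\Theta=\alpha\kappa+O(\alpha^2)$. The coefficient of $\alpha^j$ in $\nu$ is then a polynomial in $\Lambda$ of degree at most $j-1$. Its highest term is $\tau_{j-1}(\kappa)\Lambda^{j-1}$, where

$$\frac{\kappa+\tanh x}{1+\kappa\tanh x}=\sum_{l\geq 0}\tau_l(\kappa)x^l=\kappa+(1-\kappa^2)\Big[x-\kappa x^2+\big(\kappa^2-\tfrac13\big)x^3+\cdots\Big].\tag{25}$$

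Insert these $\nu_{ab}$ in the series of Result 2. A monomial of degree $l$ in $\alpha$ and the $\nu_{ab}$ contributes at most $\Lambda^{j-l}$ at order $\alpha^j$. For $j\ge2$ the highest power thus comes only from the terms linear in the $\nu_{ab}$. Since $\lambda=\nu$ to first order, the coefficients of these terms are $-\pi I_{ab}/\mu_{ab}$, with

$$I_{ab}=\langle\phi,R_0\,\delta(\mathbf x_{ab})\,R_0\chi\rangle .$$

Powers of $\Lambda$ multiplying the error terms are absorbed by a small change of $\eta$.

**Result 3.** *With the couplings (2), for $j\ge2$ and every $\eta<1$, one has $G_\epsilon^{(j)}=P_j(\Lambda)+O(\epsilon^\eta)$, where $P_j$ is a polynomial and*

$$P_j(\Lambda)=-\Lambda^{j-1}\sum_{a<b}\frac{\pi}{\mu_{ab}}\,\tau_{j-1}(\kappa_{ab})\,I_{ab}+\text{lower powers of }\Lambda.\tag{26}$$

Only antiparallel pairs contribute to the sum. For $j=2$ the divergent term is

$$2\pi\Lambda\sum_{a<b}\frac{s_as_b-1}{M_a+M_b}\,I_{ab},$$

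which for two particles reproduces the factor $(ss'-1)/(M+M')$ of ref. 5.

This divergence cannot cancel between pairs. Take $E<0$ and $\phi=\chi=(T-E)u$, so that $I_{ab}=\langle u,\delta(\mathbf x_{ab})u\rangle\ge0$. Particles of opposite spin belong to different species, so the Pauli principle permits $I_{ab}>0$ for such a pair. On the other hand, parallel spins give $\nu_{ab}=s_a\alpha$ exactly, and Result 2 applies with no counterterm. A sector is thus finite to all orders if and only if all its spins are parallel.

## V. Fixed Coupling and Energy Levels

The divergences (26) do not prevent the removal of the cutoff at fixed real $\alpha\ne0$. For an antiparallel pair both sources in (8) are nonzero, so that $w(\epsilon)=|\alpha|\tanh c$ with $c$ finite and independent of $\epsilon$. At any fixed $r>0$ one then has, for small $\epsilon$,

$$w(r)=|\alpha|\tanh\big(c+|\alpha|\ln(r/\epsilon)\big)\longrightarrow|\alpha| .$$

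This selection of the regular solution is known for two particles [11]. For every pair, therefore, $w_{ab}\to\sigma_{ab}\alpha$. Here $\sigma_{ab}=s_a$ if the spins are parallel and $\sigma_{ab}={\rm sgn}\,\alpha$ if they are not.

By (9), $|\mathbf B_{ab}|\le\sqrt2|\alpha|/r_{ab}$. Equations (19) and (20) with $t=1/2$ and $\delta=0$ give, for $|\alpha|\le1$,

$$\|V_\epsilon u\|_{-1/2}\le C|\alpha|\,\|u\|_{3/2}\tag{27}$$

uniformly in $\epsilon$. Dominated convergence in the same estimates shows that $V_\epsilon u\to V^\sigma u$ in $\mathcal H^{-1/2}$, where $V^\sigma$ is (7) with $m=1$ and $w_{ab}=\sigma_{ab}\alpha$.

Choose $\alpha_0<1/(n-1)$ so small that $R_0V_\epsilon$ has norm at most $1/2$ on $\mathcal H^{3/2}$ for $|\alpha|<\alpha_0$. Then (10) is solved by the series (23), which converges uniformly in $\epsilon$. The vectors $F^*\phi$ and $F^{-1}\chi$ converge in $L^2$ by (9). Hence $G_\epsilon$ tends to the function $G^\sigma(\alpha)$ obtained by inserting $V^\sigma$ and $F=\prod r_{ab}^{\sigma_{ab}\alpha}$ in (23).

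With the signs held fixed, these bounds on $V^\sigma$ and $F$ also hold for complex $\alpha$. Thus $G^\sigma$ is analytic for $|\alpha|<\alpha_0$. By (21), its Taylor series is the series of Result 2 at $\nu_{ab}=\sigma_{ab}\alpha$.

**Result 4.** *For arbitrary spins and $\phi,\chi\in\mathcal S$, the Green function without counterterms has a limit at each real $|\alpha|<\alpha_0$, where $\alpha_0>0$ depends only on $n$, the masses and $E$. On each side of $\alpha=0$ this limit is the sum of a convergent power series. For parallel spins the two series coincide. In general the slope at $\alpha=0$ jumps by $-2\pi\sum I_{ab}/\mu_{ab}$, the sum being over antiparallel pairs.*

The same bound controls the energy levels in a trap $U=\frac12\Omega^2\sum_aM_ax_a^2$. Let the spins be parallel, and replace the norms $\|u\|_t$ by $\|(T+U)^{t/2}u\|$. For $0\le t\le2$ these dominate the former ones, so (19), (20) and (27) remain valid. The transformed Hamiltonian is $\tilde H_\epsilon=T+U-V_\epsilon$, acting in the new $\mathcal H^{-1/2}$ with domain $\mathcal H^{3/2}$.

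Let $\mathcal C$ be a small circle about an oscillator level with degeneracy $d$ and projector $Q$. By (27), for $\alpha$ in a complex disc independent of $\epsilon$, the resolvent of $\tilde H_\epsilon$ on $\mathcal C$ is given by a uniformly convergent Neumann series. The associated spectral projector $Q_\epsilon$ differs from $Q$ by $O(|\alpha|)$ and so has rank $d$. The eigenvalues inside $\mathcal C$ are those of the $d\times d$ matrix

$$(QQ_\epsilon Q)^{-1}\,Q\tilde H_\epsilon Q_\epsilon Q .$$

Both factors are contour integrals of resolvent matrix elements between oscillator states. The matrix therefore converges as $\epsilon\to0$ to a matrix which is analytic in $\alpha$ and independent of $\rho$.

For real $\alpha$ and $\epsilon>0$ the eigenfunctions of $H_\epsilon+U$ lie in $\mathcal S$, and division by $F$ turns them into eigenfunctions of $\tilde H_\epsilon$. No level of $H_\epsilon+U$ can therefore cross $\mathcal C$ as $\alpha$ is switched on. Exactly $d$ levels remain inside, and they exhaust the eigenvalues of the matrix. The limiting eigenvalues are consequently real for both signs of $\alpha$. Eigenvalues of an analytic matrix have convergent Puiseux expansions, and by Rellich's argument such reality excludes fractional powers [16].

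**Result 5.** *For parallel spins in a harmonic trap, the levels which emerge from any oscillator level have limits as the cutoff is removed at small $\alpha$. These limits are given by power series in $\alpha$ with nonzero radius of convergence.*

The argument may be restricted to wave functions of any permutation symmetry among identical particles. For symmetric ones and $\alpha>0$, it establishes the convergence of the expansions about Bose statistics used for the $n$-anyon spectrum in refs. 9 and 12.

## VI. Conclusion

The distinction between parallel and antiparallel spins, found in ref. 5 for two particles at one loop, has been shown to hold for any number of particles and at all orders. With parallel spins the expansion is finite, converges, and defines a unitary dynamics. With antiparallel spins every divergence is generated by the two-body relation (22). The logarithms then reflect a dependence of the exact Green function on $|\alpha|$, just as for the phase shift quoted in the introduction.

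The results concern Green functions away from the continuous spectrum, time evolution, and levels in a trap. On-shell amplitudes for three or more particles involve long-range effects which have not been examined. Convergence of the renormalized series has been proved only for $\nu_{ab}=\pm\alpha$. Finally, the constant 34 is not claimed to be optimal. A scale of order $1/n$ is natural when no statistics is imposed, since $\prod r_{ab}^\alpha$ ceases to be locally square integrable at $\alpha=-2/n$, but the exact radius of convergence remains to be found.

## References

1. Y. Aharonov and D. Bohm, Phys. Rev. **115**, 485 (1959).
2. E. Corinaldesi and F. Rafeli, Am. J. Phys. **46**, 1185 (1978); Y. Aharonov, C. K. Au, E. C. Lerner, and J. Q. Liang, Phys. Rev. D **29**, 2396 (1984).
3. C. R. Hagen, Phys. Rev. D **31**, 848 (1985).
4. O. Bergman and G. Lozano, Ann. Phys. (N.Y.) **229**, 416 (1994).
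5. C. R. Hagen, Phys. Rev. D **56**, 2250 (1997), hep-th/9703090.
6. D. Z. Freedman, G. Lozano, and N. Rius, Phys. Rev. D **49**, 1054 (1994).
7. S.-J. Kim, Phys. Lett. B **343**, 244 (1995); S.-J. Kim and C. Lee, Phys. Rev. D **55**, 2227 (1997), hep-th/9606054.
8. C. R. Hagen, Phys. Rev. D **52**, 2466 (1995).
9. J. McCabe and S. Ouvry, Phys. Lett. B **260**, 113 (1991); A. Comtet, J. McCabe, and S. Ouvry, Phys. Lett. B **260**, 372 (1991); D. Sen, Nucl. Phys. B **360**, 397 (1991); S. Ouvry, Phys. Rev. D **50**, 5296 (1994).
10. A. Comtet, S. Mashkevich, and S. Ouvry, Phys. Rev. D **52**, 2594 (1995).
11. S. Mashkevich, Phys. Rev. D **54**, 6537 (1996), hep-th/9511004.
12. A. Dasnières de Veigy and S. Ouvry, Nucl. Phys. B **388**, 715 (1992); G. Amelino-Camelia, Phys. Rev. D **51**, 2000 (1995).
13. A. Ataei, D. Lundholm, and T. Girardot, arXiv:2504.17488; J. Lee and A. Triay, arXiv:2612.16663.
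14. I. W. Herbst, Commun. Math. Phys. **53**, 285 (1977).
15. H. Yserentant, Numer. Math. **98**, 731 (2004).
16. T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed. (Springer, Berlin, 1976), Chaps. II and VII–IX.
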